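\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\nn}[1]{\|#1\|}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The Number of Points of Bounded Height in Orbits on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth, with respect to height, of the orbit of every algebraic point under a non-elementary automorphism group $\Aut(X)$ of a K3 or Enriques surface. Typically the orbit has asymptotically $cT^{\delta}$ points of logarithmic height at most $T$, where $\delta$ is the Hausdorff dimension of the limit set.
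\end{abstract}
\maketitle

\section{Introduction}

This paper counts the points of bounded height in an orbit of a large group of surface automorphisms. Let $X$ be a smooth projective surface over $\Qb$ of irregularity zero and Picard number $\rho$. The intersection form on $V=\mathrm{Pic}(X)\otimes\RR$ has signature $(1,\rho-1)$, so $\Aut(X)$ acts by push-forward on a hyperbolic space $\HH\subset V$. We fix a subgroup $\Gamma\subset\Aut(X)$ which acts with finite kernel and whose image is \emph{non-elementary and geometrically finite}. If $X$ is a K3 or Enriques surface, the cone theorem implies that $\Gamma=\Aut(X)$ has these properties as soon as it contains a non-abelian free group \cite{Ki24}. Let $\Lambda\subset\partial\HH$ be the limit set of $\Gamma$ and $\delta$ its Hausdorff dimension. Given a logarithmic Weil height $h$ for an ample class and a point $P\in X(\Qb)$, we ask for the behavior of
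$$N_P(T)=\#\{Q\in\Gamma P : h(Q)\le T\}$$
as $T$ goes to infinity.

For an orbit of a group of translations of an abelian variety, the answer is N\'eron's asymptotic formula. Silverman \cite{Si91} took up the problem on K3 surfaces, and solved it for a family with an infinite dihedral group, where the growth is logarithmic. Baragar \cite{Ba96} began the study of non-elementary groups with the surfaces of degree $(2,2,2)$ in $(\PP^1)^3$. In \cite{Ba11} he proved, for one class of K3 surfaces with $\delta\approx0.6527$, that every infinite orbit has exponent of growth $\delta$. Orbits of \emph{curves}, counted by degree, pose a linear problem and are better understood \cite{Ba03}, \cite{OS13}, \cite{Do16}. Asymptotic formulas are also known for integral points on Markoff--Hurwitz varieties \cite{Za82}, \cite{GMR19} and for generic semigroups acting on $\PP^1$ \cite{BHZ25}.

A canonical height depending linearly on the divisor class would make our problem linear too. Kawaguchi \cite{Ka13} and Cantat and Dujardin \cite{CD20} showed that such heights do not exist in general. For K3 surfaces without $(-2)$-curves, where $\Aut(X)$ is a lattice, Filip and Tosatti \cite{FT23} constructed a non-linear substitute on the boundary of the ample cone. They used it to attach a volume, the total height, to each orbit. To our knowledge, neither an asymptotic formula for $N_P(T)$ nor even its exponent was known in general. We obtain both, for thin groups as well as lattices, with no restriction on the stabilizer of $P$.

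The answer depends on the curves through $P$. Let $C\subset X$ be an irreducible curve, $\Gamma_C$ its stabilizer, and $G_C$ the group induced by $\Gamma_C$ on the normalization $\widetilde C$. We shall see that $G_C$ is finitely generated. If it is infinite, then $\widetilde C$ has genus at most one, and we put
$$\alpha(C)=\begin{cases} r/2&\text{if $\widetilde C$ has genus one and $G_C$ is virtually $\ZZ^r$},\\ r&\text{if $\widetilde C=\PP^1$ and $G_C$ is virtually a diagonalizable $\ZZ^r$},\\ \infty&\text{otherwise}.\end{cases}$$
Let $\alpha(P)$ be the supremum of $\alpha(C)$ over the curves $C\ni P$ for which $\Gamma_CP$ is infinite, and let $\alpha(P)=0$ if there is no such curve. Our main result is:

\begin{thm}\label{main}
Let $P\in X(\Qb)$ have Zariski dense orbit, and write $\alpha=\alpha(P)$. If $\alpha<\infty$, there is a constant $0<c_P<\infty$ such that
$$N_P(T)\sim\begin{cases}c_P\,T^{\delta}&\text{if }\alpha<\delta,\\ c_P\,T^{\delta}\log T&\text{if }\alpha=\delta,\\ c_P\,T^{\alpha}&\text{if }\alpha>\delta.\end{cases}$$
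If $\alpha=\infty$, then $\log N_P(T)\asymp T$. When $\alpha<\delta$ and the stabilizer $\Gamma_P$ is finite,
\begin{equation}\label{constant}
c_P=\frac1{\#\Gamma_P}\int_\Lambda \hat h_\xi(P)^{-\delta}\,d\mu(\xi),
\end{equation}
where $\mu$ is the Patterson--Sullivan measure of Theorem \ref{roblin} and $\hat h_\xi$ is the canonical height of Corollary \ref{canonical}.
\end{thm}

An infinite orbit which is not dense lies on finitely many curves. Then $N_P(T)\sim c_PT^\alpha$, or $\log N_P(T)\asymp T$ if $\alpha=\infty$, by Lemma \ref{oncurve}. So all orbits are accounted for.

\begin{cor}\label{k3}
Let $X$ be a K3 or Enriques surface with $\Gamma=\Aut(X)$ non-elementary, and let $P\in X(\Qb)$ have infinite orbit. Unless $P$ lies on a rational curve $C$ with $\Gamma_CP$ infinite, we have $N_P(T)\sim c_PT^\delta$ with $0<c_P<\infty$.
\end{cor}

The case $\alpha<\delta$ is the typical one: on any ample curve, it contains all algebraic points of large enough height (Appendix \ref{app}). In the setting of \cite{FT23} we have $\delta=\rho-2$, and the integral in \eqref{constant} is a constant multiple of the volume introduced there.

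For an example, let $X\subset(\PP^1)^3$ be a smooth $(2,2,2)$ surface with $\rho=3$, and let $\Gamma$ be generated by its three involutions. This is the reflection group of an ideal triangle, so $\delta=1$. Suppose that the singular fibers of the three projections to $\PP^1$ are nodal. If an infinite orbit meets one of them in an infinite set, then $N_P(T)\sim c_PT\log T$. Otherwise $N_P(T)\sim c_PT$.

Along the way we prove a Mordell--Lang theorem for $\Gamma$: an orbit meets any irreducible curve $C$ in finitely many $\Gamma_C$-orbits (Theorem \ref{ML}). For cyclic groups such a statement is contained in \cite{BGT10}.

Our strategy comes from Zhang's work \cite{Zh15} on gaps in orbits of Schottky groups. He cuts each word into a short ending, which fixes the local configuration, and a long beginning, which is counted by a Patterson--Sullivan equidistribution theorem. A comparison of norms then allows him to sum over infinitely many endings. Here the ending, which acts on $P$ first, carries the arithmetic, and the rest of the word acts almost linearly on heights. Theorem \ref{core} plays the role of his comparison of norms. We also use Baragar's vector heights, and the coding of geodesics by generators and whole cusp excursions employed in \cite{FT23}.

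\medskip
\noindent\textbf{Notation.} Rescaling $h$ or adding a bounded function does not affect the form of our results. So we assume that $h\ge1$ is attached to a real ample class $L$ with $L^2=1$, which is our base point in $\HH$. We put
$$\deg D=L\cdot D,\qquad \nn\gamma=L\cdot\gamma L=\cosh d(L,\gamma L),\qquad |w|^2=2(L\cdot w)^2-w^2.$$
Then $|\cdot|$ is a Euclidean norm on $V$, and
$$|w\cdot w'|\le|w||w'|,\quad |\gamma w|\le2\nn\gamma|w|,\quad \nn{\gamma^{-1}}=\nn\gamma,\quad \nn{\gamma\gamma'}\le2\nn\gamma\nn{\gamma'}.$$
We identify $\HH\cup\partial\HH$ with the ball $\{x: x\cdot L=1,\ x^2\ge0\}$ by $x\mapsto x/(x\cdot L)$. In particular, boundary points are null vectors $\xi$ with $\xi\cdot L=1$. Constants implied by $O,\ll,\asymp$ depend on $X,\Gamma,h$. From Section \ref{secparam} on, they may also depend on the points and curves whose orbits are being considered.

\medskip
\noindent\textbf{Plan.} Section \ref{seccount} contains what we need about $\Gamma$ as a Kleinian group. Section \ref{secheights} compares heights with the norm $\nn\cdot$. In Section \ref{secparam} we parametrize an orbit by group elements and points on finitely many curves. Theorem \ref{main} and Corollary \ref{k3} are proved in Section \ref{secmain}.

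\section{Counting Statements and Cusps}\label{seccount}

The equidistribution theorem we use is the following. See \cite[Th\'eor\`eme 4.1.1]{Ro03}, and \cite{Su84} for the finiteness of the Bowen--Margulis measure and the properties of $\mu$ and $\delta$.

\begin{thm}[Roblin, Sullivan]\label{roblin}
There is a finite measure $\mu$ with support $\Lambda$, giving full mass to the conical limit points, such that for every continuous $\varphi$ on $\HH\cup\partial\HH$,
$$\lim_{T\to\infty}T^{-\delta}\sum_{\nn\gamma\le T}\varphi(\gamma^{-1}L)=\int\varphi\,d\mu.$$
\end{thm}

In particular $\#\{\gamma:\nn\gamma\le T\}\ll T^\delta$ for all $T>0$. We say that a function $f$ on $\Gamma$ has \emph{boundary values} if, for each conical $\xi$, it tends to a limit $f(\xi)$ as $\gamma^{-1}L\to\xi$.

\begin{cor}\label{weighted}
Let $f,w\ge0$ be bounded functions on $\Gamma$ with boundary values. Suppose that $f\ge\eta>0$ wherever $w\neq0$. Then
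$$\lim_{T\to\infty}T^{-\delta}\sum_{\nn\gamma f(\gamma)\le T}w(\gamma)=\int_{\{w>0\}}wf^{-\delta}\,d\mu.$$
\end{cor}

\begin{proof}
Only terms with $\nn\gamma\le T/\eta$ contribute. Give each point $(\gamma^{-1}L,\nn\gamma/T)$ of the compact space $(\Gamma L\cup\Lambda)\times[0,1/\eta]$ the mass $T^{-\delta}$. By Theorem \ref{roblin} these measures converge weakly to $\mu\otimes d(s^\delta)$. The upper and lower semicontinuous envelopes of $w(\gamma)\mathbf 1\{sf(\gamma)\le1\}$ on this space both equal $w(\xi)\mathbf 1\{sf(\xi)\le1\}$ at $(\xi,s)$ if $\xi$ is conical and $sf(\xi)\ne1$. This holds almost everywhere, so the portmanteau theorem applies. It remains to integrate in $s$.
\end{proof}

There are finitely many orbits of parabolic fixed points, possibly none. Represent them by a set $\EE$ of primitive integral nef classes $E$ with $E^2=0$, and let $U_E$ be the stabilizer of $E$ in $\Gamma$. We use the following theorem of Gizatullin, Cantat and Cantat--Favre (\cite{Gi80}, \cite{CF03}; see \cite{Ca14}): \emph{a parabolic automorphism of a smooth projective surface of irregularity zero preserves a genus one fibration over $\PP^1$, and acts on the base with finite order.}

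\begin{lem}\label{cusp}
Let $E\in\EE$. The group $U_E$ is virtually $\ZZ^k$ for some $k\geq 1$. It preserves a fibration $\pi_E:X\to\PP^1$ whose fiber class is a multiple of $E$, and acts on $\PP^1$ through a finite group. For $u\in U_E$, of word length $\ell(u)$ in a fixed finite generating set,
\begin{gather}
1+\ell(u)\asymp\nn u^{1/2},\qquad |uw|\ll\nn u^{1/2}|w|\quad(w\in E^\perp),\label{cusp1}\\
L\cdot ua=\frac{a\cdot E}{L\cdot E}\nn u+O\big(\nn u^{1/2}|a|\big)\quad(a\in V).\label{cusp2}
\end{gather}
\end{lem}

\begin{proof}
A subgroup of finite index acts trivially on $E^\perp/\RR E$, since this space is definite and has an invariant lattice. Its elements act by transvections
$$ua=a+(a\cdot E)\tau-\big(a\cdot\tau+\tfrac12\tau^2(a\cdot E)\big)E,\qquad\tau=\tau(u)\in E^\perp\cap L^\perp.$$
The homomorphism $\tau$ has finite kernel and discrete image, and $\nn u=1+\frac12(L\cdot E)^2|\tau|^2$. This gives the first assertion and \eqref{cusp1}. Applying \eqref{cusp1} to $w=a-\frac{a\cdot E}{L\cdot E}L$ gives \eqref{cusp2}.

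Let $\pi_E$ be the fibration of one parabolic element of $U_E$. Its fiber class is a fixed null vector, hence a multiple of $E$. The components of fibers are the irreducible curves orthogonal to $E$, so $\pi_E$ depends only on $E$ and is preserved by $U_E$. The generators of $\ZZ^k$ are parabolic and commute, so their images generate a finite subgroup of $\Aut(\PP^1)$.
\end{proof}

The next lemma replaces the reduced words of a Schottky group. Compare \cite[\S2]{FT23} for lattices.

\begin{lem}\label{words}
There are a finite set $\Sigma\subset\Gamma$ and $\lambda>1$ with the following properties.

(1) Every $\gamma\in\Gamma$ is a product $g_m\cdots g_1$ of letters $g_j\in\Sigma\cup\bigcup_{E\in\EE}U_E$ such that the endings $\gamma_j=g_j\cdots g_1$, with $\gamma_0=1$, satisfy
$$\nn{\gamma_k\gamma_i^{-1}}\asymp\nn{\gamma_k\gamma_j^{-1}}\nn{\gamma_j\gamma_i^{-1}}\quad(i\le j\le k),\qquad\nn{\gamma_j}\gg\lambda^j.$$

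(2) For $\gamma\in\Gamma$ and $E\in\EE$ there is $u\in U_E$ with $\nn{u\gamma}\ll E\cdot\gamma L$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be a closed metric neighborhood of the convex hull of $\Lambda$ which contains $L$. It is convex and invariant. By geometric finiteness \cite{Bo93}, there are $R>0$ and an invariant family of open horoballs at the parabolic points, at mutual distance at least $1$ and not containing $L$, such that each point of $\mathcal N$ outside the horoballs is within $R$ of $\Gamma L$. Let $H_E$ be the horoball at $E$. Choose a finite symmetric set $\Sigma$ containing all $s$ with $d(L,sL)\le2R+1$, such that each horoball within $R+1$ of $L$ is $sH_E$ for some $s\in\Sigma$, $E\in\EE$.

(1) Mark points $p_0=L,p_1,\dots,p_n=\gamma^{-1}L$ on the segment from $L$ to $\gamma^{-1}L$ as follows. The point $p_{i+1}$ is the first one outside the horoballs at distance at least $1$ beyond $p_i$, or the endpoint if there is none. Choose $\beta_i$ with $d(\beta_i^{-1}L,p_i)\le R$, $\beta_0=1$ and $\beta_n=\gamma$.

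If $d(p_i,p_{i+1})\le1$, then $\beta_{i+1}\beta_i^{-1}\in\Sigma$. Otherwise $p_i$ and $p_{i+1}$ are within $1$ of the same horoball $H$. Then $\beta_iH=sH_E$ and $\beta_{i+1}H=s'H_E$ with $s,s'\in\Sigma$, so $\beta_{i+1}\beta_i^{-1}=s'us^{-1}$ with $u\in U_E$. For the resulting word, the points $\gamma_j^{-1}L$ stay within a bounded distance of marked points. These move monotonically along the segment, and advance by at least $1$ every three letters, apart from the last step. The estimates follow from $\nn{\gamma_k\gamma_i^{-1}}=\cosh d(\gamma_i^{-1}L,\gamma_k^{-1}L)$.

(2) The ray from $\gamma L$ to $E$ lies in $\mathcal N$ and enters $H_E$ at a point $p$. Choose $\beta$ with $d(\beta^{-1}L,p)\le R$, and write $\beta H_E=sH_E$ with $s\in\Sigma$. Then $u=s^{-1}\beta\in U_E$ and $d(u^{-1}L,p)\ll1$. Hence $\nn{u\gamma}\ll e^{d(\gamma L,p)}=(E\cdot\gamma L)/(E\cdot p)$, and $E\cdot p$ is constant on $\partial H_E$.
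\end{proof}

\section{Heights and Norms}\label{secheights}

For the standard properties of heights we refer to \cite[Part B]{HS00}. Choosing heights for a basis of $V$ which contains $L$ gives a \emph{vector height} $v:X(\Qb)\to V$. For each $D\in V$ the function $D\cdot v$ is a Weil height for $D$, and $L\cdot v=h$. For an irreducible curve $C$ we let $v(C)$ be its class and $h(C)=\deg C$. An \emph{object} is either a point of $X(\Qb)$ or an irreducible curve. Since $L$ is ample, all objects satisfy $|v(Q)|\ll h(Q)$ and $h(Q)\gg1$.

\begin{lem}\label{linear}
For all $\gamma\in\Gamma$ and all objects $Q$,
$$v(\gamma Q)=\gamma v(Q)+O(\nn\gamma).$$
In particular $h(\gamma Q)\ll\nn\gamma h(Q)$.
\end{lem}

\begin{proof}
For curves there is no error. For points put $e(\gamma,Q)=v(\gamma Q)-\gamma v(Q)$, which is bounded for each fixed $\gamma$ by functoriality. For any factorization $\gamma=g_m\cdots g_1$ with endings $\gamma_j$,
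\begin{equation}\label{cocycle}
e(\gamma,Q)=\sum_{j=1}^m\gamma\gamma_j^{-1}e(g_j,\gamma_{j-1}Q).
\end{equation}

First let $\gamma=u\in U_E$. The claim is unaffected by a bounded change of $v$. Averaging a height on $\PP^1$ over a finite group and pulling back by $\pi_E$, we may therefore assume that $E\cdot v$ is $U_E$-invariant. Then $e(g,Q)\in E^\perp$ for $g\in U_E$. Apply \eqref{cocycle} to a shortest word for $u$ in the generators of $U_E$. By \eqref{cusp1} each of the $\ell(u)$ terms is $O(1+\ell(u))$, so $|e(u,Q)|\ll\nn u$.

Thus $|e(g,Q)|\ll\nn g$ for every letter $g$ of Lemma \ref{words}. For the word given by that lemma, the $j$-th term of \eqref{cocycle} is
$$\ll\nn{\gamma\gamma_j^{-1}}\nn{g_j}\ll\nn\gamma/\nn{\gamma_{j-1}}\ll\lambda^{-j}\nn\gamma,$$
and we sum over $j$.
\end{proof}

The following heights are due to Silverman \cite{Si91} and Kawaguchi \cite{Ka08} when $\xi$ is a loxodromic fixed point, and to Filip and Tosatti \cite{FT23} for K3 surfaces without $(-2)$-curves.

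\begin{cor}\label{canonical}
For every object $Q$, the bounded function $\gamma\mapsto h(\gamma Q)/\nn\gamma$ has boundary values. We denote them by $\hat h_\xi(Q)$.
\end{cor}

\begin{proof}
Fix $\beta\in\Gamma$ and regard it as the ending of $\gamma=(\gamma\beta^{-1})\beta$. By Lemma \ref{linear},
$$\frac{h(\gamma Q)}{\nn\gamma}=\frac{\gamma^{-1}L}{\nn\gamma}\cdot\beta^{-1}v(\beta Q)+O\Big(\frac{\gamma^{-1}L}{\nn\gamma}\cdot\beta^{-1}L\Big).$$
As $\gamma^{-1}L/\nn\gamma\to\xi$, the upper and lower limits of the left side differ by $O(\xi\cdot\beta^{-1}L)$. This tends to $0$ when $\beta^{-1}L$ tends to $\xi$ within a bounded distance of a ray.
\end{proof}

\begin{cor}\label{alongcurve}
Let $C$ be an irreducible curve. For points $Q\in C$ put $t(Q)=h(Q)/\deg C$. As $h(Q)\to\infty$ we have, uniformly in $\gamma\in\Gamma$,
$$v(\gamma Q)=t(Q)\big(\gamma C+o(\nn\gamma)\big),\qquad h(\gamma Q)=t(Q)\big(\deg\gamma C+o(\nn\gamma)\big).$$
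\end{cor}

\begin{proof}
On $\widetilde C$ the ratio of two heights tends to the ratio of the degrees of their divisors. Hence $v(Q)=t(Q)(C+o(1))$. Now apply Lemma \ref{linear}.
\end{proof}

\begin{lem}\label{northcott}
The orbit of an object has finitely many elements of bounded height. If an irreducible curve $C$ has infinite stabilizer, then either $C^2<0$, or some translate of $C$ lies in a fiber of $\pi_E$ and has class proportional to $E$, for some $E\in\EE$.
\end{lem}

\begin{proof}
The group $\Gamma$ is finitely generated, so the orbit of a point is defined over one number field, and Northcott's theorem applies. Curves of bounded degree have finitely many classes, so for a curve $C$ we must show that $\Gamma_C$ has finite index in the stabilizer $\Gamma'$ of the class of $C$.

If $C^2<0$, the two groups are equal. If $C^2>0$, then $\Gamma'$ is finite. If $C^2=0$ and $\Gamma'$ is infinite, then $\Gamma'$ contains a nontrivial transvection, as in Lemma \ref{cusp}. After a translation the class of $C$ is then a multiple of some $E\in\EE$. So $C$ lies in a fiber of $\pi_E$, and its orbit under $\Gamma'=U_E$ is finite. This proves both assertions.
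\end{proof}

The next lemma says that, off a fixed curve, a large height cannot drop in two different directions. It is a uniform version of the inequalities for $h(gQ)+h(g^{-1}Q)$ in \cite{Si91}, \cite{Ka08}.

\begin{lem}\label{two}
For each $\kappa>0$ there are $c_1>0$, $c_2\ge0$ and a finite union of curves $B\subset X$ with the following property. If $\nn{\beta\beta'^{-1}}\ge\kappa\nn\beta\nn{\beta'}$ and the object $Q$ is not contained in $B$, then
\begin{equation}\label{twoineq}
\frac{h(\beta Q)}{\nn\beta}+\frac{h(\beta'Q)}{\nn{\beta'}}\ge c_1h(Q)-c_2.
\end{equation}
When $Q$ is a curve, the term $c_2$ can be omitted.
\end{lem}

\begin{proof}
Let $A=\beta^{-1}L/\nn\beta+\beta'^{-1}L/\nn{\beta'}$. By Lemma \ref{linear} the left side is $A\cdot v(Q)+O(1)$. The class $A$ lies in the compact set of nef classes with $A\cdot L=2$ and $A^2\ge2\kappa$. Each class $A_0$ of this set is big, hence is the sum of an ample class and an effective $\RR$-divisor $Z$. So for some $c>0$ we have $A_0\cdot v(Q)\ge2c\,h(Q)-O(1)$ whenever $Q$ is not contained in the support of $Z$. For $A$ near $A_0$ we also have $|(A-A_0)\cdot v(Q)|\le c\,h(Q)$. Take a finite cover by such neighborhoods, and let $B$ be the union of the corresponding supports. For curves, both terms $O(1)$ are absent.
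\end{proof}

Fix a loxodromic element $g_0\in\Gamma$. We choose $\kappa$, and with it $B$, once and for all, so that Lemma \ref{two} applies to the pairs $(g_0^n,g_0^{-n})$ and to all pairs $(\gamma\gamma_j^{-1},\gamma_j^{-1})$ from Lemma \ref{words}.

\section{Parametrization of Orbits}\label{secparam}

Let $\OO$ be the orbit of an object. For $\mathcal S,\KK\subset\OO$ we say that $\mathcal S$ \emph{reduces to} $\KK$ if every $Q\in\mathcal S$ can be written as
\begin{equation}\label{reduce}
Q=\beta Q',\qquad\beta\in\Gamma,\quad Q'\in\KK,\quad\nn\beta h(Q')\ll h(Q).
\end{equation}
The opposite inequality always holds. Reduction is transitive, a finite set reduces to any element of $\OO$, and $\gamma\KK$ reduces to $\KK$ for each fixed $\gamma$.

\begin{lem}\label{descent}
Let $P$ be an object and $\OO=\Gamma P$. For $M$ large, put
$$\KK_0=\{Q\in\OO: h(Q)\le M\text{ or }Q\subset B\}.$$
In the notation of Lemma \ref{words},
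\begin{equation}\label{climb}
h(\gamma P)\ge\tfrac12c_1\nn{\gamma\gamma_j^{-1}}\,h(\gamma_jP)\quad\text{whenever }\gamma_jP\notin\KK_0.
\end{equation}
Moreover $\OO$ reduces to $\KK_0\cup\bigcup_{E\in\EE}U_E\KK_0$.
\end{lem}

\begin{proof}
Take $M\ge h(P)$ with $c_1M\ge2(c_2+h(P))$. Then \eqref{climb} follows from \eqref{twoineq} with $Q=\gamma_jP$, $\beta=\gamma\gamma_j^{-1}$ and $\beta'=\gamma_j^{-1}$, because $\beta'Q=P$. If $\gamma P\notin\KK_0$, use \eqref{climb} at the first $j$ with $\gamma_jP\notin\KK_0$. Since $\gamma_jP\in g_j\KK_0$, this reduces $\OO$ to $\KK_0\cup\Sigma\KK_0\cup\bigcup U_E\KK_0$. Finally $\Sigma\KK_0$ reduces to $\KK_0$.
\end{proof}

We apply this to curves first. For a fixed irreducible curve $D$, Lemma \ref{cusp} shows that
\begin{equation}\label{dichotomy}
U_ED\text{ is finite if }D\cdot E=0,\qquad\deg uD\asymp\nn u\text{ for }u\in U_E\text{ if }D\cdot E>0.
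\end{equation}

\begin{thm}\label{curves}
Let $C$ be an irreducible curve. For each $D\in\Gamma C$ we can choose $\gamma_D\in\Gamma$ with $\gamma_DC=D$ and $\nn{\gamma_D}\asymp\deg D$. The group $\Gamma_C$ is finitely generated.
\end{thm}

\begin{proof}
For the orbit $\Gamma C$ the set $\KK_0$ is finite. By \eqref{dichotomy} each $U_E\KK_0$ reduces to a finite set. So $\Gamma C$ reduces to $\{C\}$, which is the first assertion. We take $\gamma_C=1$.

If $\gamma\in\Gamma_C$, then \eqref{climb} bounds the degrees of the curves $D_j=\gamma_jC$. They therefore lie in a finite set independent of $\gamma$, and $\gamma$ is the product of the elements $\gamma_{D_j}^{-1}g_j\gamma_{D_{j-1}}\in\Gamma_C$. Finitely many such elements have $g_j\in\Sigma$. For given $D,D'$, the set of $u\in U_E$ with $uD=D'$ is empty or a coset of $U_E\cap\Gamma_D$, which is a finitely generated group. Hence $\Gamma_C$ is finitely generated.
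\end{proof}

Combining this with Corollary \ref{alongcurve}, we get for points $Q\in C$
\begin{equation}\label{product}
h(\gamma_DQ)=(1+o(1))\,t(Q)\deg D\quad\text{as }h(Q)\to\infty,\text{ uniformly in }D\in\Gamma C.
\end{equation}

For the rest of this section $P$ is a point and $\OO=\Gamma P$.

\begin{thm}\label{ML}
For every irreducible curve $C$, the set $\OO\cap C$ is a finite union of $\Gamma_C$-orbits.
\end{thm}

\begin{proof}
Let $Q=\gamma^{-1}P\in C$, and put $D=\gamma C$. Then $\gamma_D^{-1}\gamma\in\Gamma_C$ takes $Q$ to $Q'=\gamma_D^{-1}P$. Since $h(\gamma_DQ')=h(P)$, formula \eqref{product} bounds $h(Q')$ independently of $Q$. By Lemma \ref{northcott} there are finitely many possible $Q'$.
\end{proof}

It follows that $\alpha(P)$ is also the supremum of $\alpha(C)$ over all irreducible $C$ for which $\OO\cap C$ is infinite.

\begin{lem}\label{oncurve}
Suppose that $\OO\cap C$ is infinite, and let $n(T)$ be the number of its points of height at most $T$. If $\alpha(C)<\infty$, then $n(T)\sim aT^{\alpha(C)}$ with $a>0$. If $\alpha(C)=\infty$, then $\log n(T)\gg T$ for large $T$.
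\end{lem}

\begin{proof}
Up to finitely many points, $\OO\cap C$ is a finite union of orbits of $G_C$ on $\widetilde C$. It is then also a finite union of orbits of any subgroup $G_0$ of finite index.

In genus one, take for $G_0\cong\ZZ^r$ a group of translations. On each orbit $z+G_0$ we have $h(z+g)\sim q(g)$, where $q$ is a multiple of the N\'eron--Tate form and is positive definite on $G_0\otimes\RR$. In the diagonalizable case take $G_0\cong\ZZ^r$ in $\Qb^\times$. For $z\neq0,\infty$ we have $h(gz)=\nu(g)+O(1)$, where $\nu$ is a multiple of the Weil height. It extends to a norm on $G_0\otimes\RR$, because the logarithmic embedding of $G_0$ is injective with discrete image. In both cases we count lattice points in a dilated convex body.

In the remaining case $G_C\subset\mathrm{PGL}_2(\Qb)$ is not virtually diagonalizable. If it contains a unipotent element $z\mapsto z+1$, then our set contains a sequence $z_0+m$ of heights $O(\log m)$, and we are done. If not, then $G_C$ is not virtually solvable, since a triangular group with no nontrivial unipotent element is diagonalizable. By the Tits alternative it contains a free group of rank two. The stabilizer in this free group of a point $z_0$ of our set is solvable, hence cyclic. So a smaller free group of rank two moves $z_0$ freely. Each generator changes heights on $\PP^1$ by $O(1)$, which gives $3^m$ points of height $O(m)$.
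\end{proof}

\begin{thm}\label{core}
There are irreducible curves $C_1,\dots,C_l$ in distinct $\Gamma$-orbits, with $l\geq0$ and each $\OO\cap C_i$ infinite, such that $\OO$ reduces to
$$\KK=\{P\}\cup\bigcup_{i=1}^l(\OO\cap C_i).$$
\end{thm}

\begin{proof}
The set $\KK_0$ is the union of $\OO\cap B$ and a finite set. Fix $E\in\EE$, and let $C$ be a component of $B$ with $C\cdot E>0$. If $Q\in C$ has large height, then $h(uQ)\gg\nn uh(Q)$ for all $u\in U_E$, by \eqref{dichotomy} and Corollary \ref{alongcurve}. So the $U_E$-translates of these points of $\KK_0$ reduce to $\KK_0$. All other points of $\KK_0$ lie in finitely many fibers of $\pi_E$. By Lemma \ref{cusp}, so do their $U_E$-translates.

By Lemma \ref{descent}, $\OO$ therefore reduces to its intersection with finitely many irreducible curves. The finite intersections reduce to $P$. Among the other curves we keep one from each $\Gamma$-orbit.
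\end{proof}

We also need to know that translates of the $C_i$ do not share points of large height.

\begin{thm}\label{cross}
Let $C_1,C_2$ be irreducible curves with infinite stabilizers. If $D_1\in\Gamma C_1$ and $D_2\in\Gamma C_2$ are distinct, then every $Q\in D_1\cap D_2$ satisfies
$$h(Q)\ll\max(\deg D_1,\deg D_2).$$
\end{thm}

\begin{proof}
We first show that, for $D$ in the orbit of a fixed curve $C$ and all nonzero nef classes $x$,
\begin{equation}\label{four}
x\cdot\gamma_DL\ll x\cdot D+\frac{x\cdot L}{\nn{\gamma_D}}.
\end{equation}
Put $y=\gamma_DL$, $A=x/(x\cdot L)+y/(y\cdot L)$ and $p=A/\sqrt{A^2}\in\HH$. Apply the Cauchy--Schwarz inequality for the positive form $2(p\cdot w)^2-w^2$. As $D^2$ is fixed and $p\cdot D\ge0$, it gives
$$L\cdot D\ll(p\cdot L)(p\cdot D+1)\ll\frac{A\cdot D}{A^2}+\frac1{\sqrt{A^2}}.$$
Now use $A^2\ge2(x\cdot y)/((x\cdot L)(y\cdot L))$, $y\cdot D=\deg C$ and $L\cdot D\asymp y\cdot L$. With $\theta=(x\cdot L)/(y\cdot L)$ we obtain $x\cdot y\ll x\cdot D+\theta+\sqrt{\theta\,(x\cdot y)}$, which implies \eqref{four}.

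By Lemma \ref{northcott} we may assume that each $C_i$ either has negative square or has class proportional to an element of $\EE$. Call a sequence of triples $(D_1,D_2,Q)$ as in the statement \emph{bad} if $h(Q)/\deg D_i\to\infty$ for $i=1,2$. Suppose that there is one. Write $\sigma_i=\gamma_{D_i}$ and $Q_i=\sigma_i^{-1}Q\in C_i$. Since $h(Q)\ll h(Q_i)\deg D_i$, we have $h(Q_i)\to\infty$. Corollary \ref{alongcurve} gives $v(Q)/h(Q)=D_i/\deg D_i+o(1)$. So along every bad sequence
\begin{equation}\label{parallel}
\frac{D_1}{\deg D_1}-\frac{D_2}{\deg D_2}\to0.
\end{equation}
Also, from $h(Q)\ll\nn\beta h(\beta Q)$ we see that for any sequence of elements $\beta$,
\begin{equation}\label{move}
\nn\beta\deg\beta D_i\ll\deg D_i\quad\Longrightarrow\quad h(\beta Q)/\deg\beta D_i\to\infty.
\end{equation}

Passing to a subsequence and exchanging the indices if necessary, assume $\nn{\sigma_2}\le\nn{\sigma_1}$. Let $g=\sigma_1^{-1}\sigma_2$, so that $gQ_2=Q_1$. Applying \eqref{four} to $(x,D)=(\sigma_1L,D_2)$ and $(\sigma_2L,D_1)$ gives
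$$\nn g\ll\deg gC_2+\nn{\sigma_1}/\nn{\sigma_2},\qquad\nn g\ll\deg g^{-1}C_1+1.$$
We claim that $\nn g\ll\nn{\sigma_1}/\nn{\sigma_2}$. Otherwise, along a subsequence, $\nn g\to\infty$ and both degrees above are $\gg\nn g$. Corollary \ref{alongcurve} then gives $h(Q_1)\gg\nn gh(Q_2)\gg\nn g^2h(Q_1)$, which is absurd.

By the claim, $\beta=\sigma_2^{-1}$ satisfies the hypothesis of \eqref{move} for both curves. Applying it, we get a bad sequence with $D_2=C_2$, for which we keep the same notation. If $C_2^2<0$, then \eqref{parallel} eventually gives $D_1\cdot C_2<0$. This is impossible for distinct irreducible curves.

So the class of $C_2$ is a multiple of some $E\in\EE$. As $D_1$ meets $C_2$, the integer $E\cdot D_1$ is positive, and \eqref{four} gives $E\cdot\sigma_1L\ll E\cdot D_1$. By Lemma \ref{words}(2) there is $u\in U_E$ with
\begin{equation}\label{upright}
\deg uD_1\ll\nn{u\sigma_1}\ll E\cdot D_1=E\cdot uD_1.
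\end{equation}
Apply \eqref{cusp2} to $u^{-1}$ and $a=uD_1$. It gives $\deg D_1\gg\nn u\deg uD_1$ when $\nn u$ is large, and this is trivially true when $\nn u$ is bounded. By \eqref{move}, $h(uQ)/\deg uD_1\to\infty$. Since $uC_2$ has the same class as $C_2$, the sequence $(uD_1,uC_2,uQ)$ is bad. Now \eqref{parallel} gives $(E\cdot uD_1)/\deg uD_1\to0$, contrary to \eqref{upright}.
\end{proof}

\section{Asymptotics of the Counting Function}\label{secmain}

The following lemma passes from group elements to elements of the orbit. Infinite stabilizers are handled by a partition of unity.

\begin{lem}\label{limit}
Let $P$ be an object whose orbit $\OO$ is not contained in a finite union of curves. Put $m(Q)=\min\{\nn\gamma:\gamma P=Q\}$, and suppose that
\begin{equation}\label{tail}
\epsilon(K):=\limsup_{T\to\infty}T^{-\delta}\#\{Q\in\OO: h(Q)\le T,\ m(Q)>Kh(Q)\}
\end{equation}
tends to $0$ as $K\to\infty$. Then $N(T)=\#\{Q\in\OO:h(Q)\le T\}\sim cT^\delta$ with $0<c<\infty$. If $\Gamma_P$ is finite, $c$ is given by \eqref{constant}.
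\end{lem}

\begin{proof}
Let $S=\Gamma_P$ and $f(\gamma)=h(\gamma P)/\nn\gamma$. For $\eta>0$ put $\psi(t)=\max(t-\eta,0)$ and
$$w(\gamma)=\frac{\psi(f(\gamma))}{\max\big(\eta,\ \sum_{s\in S}\psi(f(\gamma s))\big)}.$$
The sum is finite because $f(\gamma s)=h(\gamma P)/\nn{\gamma s}$. We have $\sum_{s\in S}w(\gamma s)\le1$, with equality if $m(\gamma P)\le h(\gamma P)/2\eta$.

We check that $w$ has boundary values. Let $\xi$ be conical. If $\hat h_\xi(P)=0$, then $w$ vanishes near $\xi$. Suppose that $\hat h_\xi(P)>0$. Then $\xi$ is not in the closure of $\{sL:s\in S\}$, because $f(s^{-1})=h(P)/\nn s$ tends to $0$ at infinity. In the closed ball, $\xi$ pairs positively with every point other than itself. By compactness, for $\gamma^{-1}L$ near $\xi$ and all $s\in S$,
$$\nn{\gamma s}=\gamma^{-1}L\cdot sL\ge c_\xi\nn\gamma\nn s$$
with $c_\xi>0$. So only a fixed finite set of $s$ contributes to $w(\gamma)$ near $\xi$. For each of them $f(\gamma s)$ converges, as $s^{-1}\xi$ is conical. Thus $w(\xi)$ exists, and it is positive if $\hat h_\xi(P)>\eta$.

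Let $c_\eta$ be the limit in Corollary \ref{weighted} for these $f$ and $w$. Then
$$c_\eta\le\liminf T^{-\delta}N(T)\le\limsup T^{-\delta}N(T)\le c_\eta+\epsilon(1/2\eta).$$
Letting $\eta\to0$ shows that $T^{-\delta}N(T)$ has a finite limit $c$, and $c\ge c_\eta$ for all $\eta$.

To see that $c>0$ we may replace $P$ by another element of $\OO$, which changes $m$ by a bounded factor. Infinitely many elements of $\OO$ are not contained in $B$. So we may assume $P\not\subset B$ and $c_1h(P)>c_2$. Applying \eqref{twoineq} to $(g_0^n,g_0^{-n})$ shows that $\hat h_\xi(P)>0$ at one of the fixed points of $g_0$, which are conical. For small $\eta$, we then have $f>2\eta$ near this point. So $w>0$ at all conical points of a nonempty open subset of $\Lambda$, and $c_\eta>0$.

If $S$ is finite, apply Corollary \ref{weighted} with weight $1$ and the function $\max(f,\eta)$. This counts the $\gamma$ with $h(\gamma P)\le T$, except for some with $f(\gamma)<\eta$. For those, $m(\gamma P)\gg\nn\gamma>h(\gamma P)/\eta$, so they are controlled by \eqref{tail}. Hence
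$$c\,\#S=\lim_{\eta\to0}\int\max(\hat h_\xi(P),\eta)^{-\delta}d\mu(\xi),$$
and \eqref{constant} follows by monotone convergence.
\end{proof}

For the orbit of a curve, the set in \eqref{tail} is empty when $K$ is large, by Theorem \ref{curves}. We recover a count of the kind studied in \cite{OS13}, \cite{Do16}: if $\Gamma C$ is infinite, then
\begin{equation}\label{curvecount}
\#\{D\in\Gamma C:\deg D\le T\}\sim b_CT^\delta,\qquad b_C>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\OO=\Gamma P$. It is defined over a number field, so $\log N_P(T)\ll T$. If some curve $C$ with $\OO\cap C$ infinite has $\alpha(C)=\infty$, then Lemma \ref{oncurve} gives $\log N_P(T)\asymp T$.

Suppose from now on that there is no such curve, and take $C_1,\dots,C_l$ and $\KK$ from Theorem \ref{core}. For a given $Q'\in\KK$, the number of points $Q=\beta Q'$ as in \eqref{reduce} with $h(Q)\le T$ is
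\begin{equation}\label{family}
\ll\big(T/h(Q')\big)^\delta,
\end{equation}
and it is zero unless $h(Q')\ll T$. With Lemma \ref{oncurve}, this bounds $N_P(T)$ by a power of $T$. So the half-integers $\alpha(C)$ which define $\alpha$ are bounded, and $\alpha$ is finite and attained (or zero). Adding one curve to the list if necessary, we may assume that $\alpha=\max_i\alpha(C_i)$ when $\alpha>0$.

\medskip
\emph{The case $\alpha<\delta$.} By Lemma \ref{oncurve}, the series $\sum_{Q'\in\KK}h(Q')^{-\delta}$ converges. For $Q=\beta Q'$ as in \eqref{reduce} we have $m(Q)\le2\nn\beta m(Q')$. So $m(Q)>Kh(Q)$ implies $m(Q')>c_3Kh(Q')$ for a constant $c_3>0$. By \eqref{family},
$$\epsilon(K)\ll\sum_{Q'\in\KK,\ m(Q')>c_3Kh(Q')}h(Q')^{-\delta},$$
which tends to $0$ by dominated convergence. Lemma \ref{limit} gives the asymptotic formula and \eqref{constant}.

\medskip
\emph{The case $\alpha\ge\delta$.} For large $M$ consider the pairs $(D,Q')$ with $D\in\Gamma C_i$, $Q'\in\OO\cap C_i$ and $h(Q')>M$, for $1\le i\le l$. Send such a pair to $Q=\gamma_DQ'\in\OO\cap D$. By \eqref{product} we have $h(Q)\gg M\deg D$. So Theorem \ref{cross} shows that this map is injective when $M$ is large.

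Its image misses only $O_M(T^\delta)$ points of height at most $T$. Indeed, write $Q=\beta Q''$ as in \eqref{reduce}, and let $M'>h(P)$. By \eqref{family}, there are $O_{M'}(T^\delta)$ points with $h(Q'')\le M'$. Any other point lies on some $D=\beta C_i$ and has $h(Q)\gg M'\nn\beta\gg M'\deg D$. Therefore $h(\gamma_D^{-1}Q)\gg M'$, and $Q$ is in the image if $M'$ is a large multiple of $M$.

Now put $\alpha_i=\alpha(C_i)$ and
$$n_i(s)=\#\{Q'\in\OO\cap C_i:h(Q')\le s\deg C_i\},\qquad S_i(T)=\sum_{D\in\Gamma C_i}n_i\Big(\frac T{\deg D}\Big).$$
Each orbit $\Gamma C_i$ is infinite because $\OO$ is Zariski dense, so \eqref{curvecount} applies to it. In particular the finitely many $Q'$ with $h(Q')\le M$ contribute $O_M(T^\delta)$ to $S_i(T)$. Given $0<\varepsilon<1$, we take $M$ large in \eqref{product} and obtain
\begin{equation}\label{sandwich}
\sum_iS_i\Big(\frac T{1+\varepsilon}\Big)-O_\varepsilon(T^\delta)\le N_P(T)\le\sum_iS_i\Big(\frac T{1-\varepsilon}\Big)+O_\varepsilon(T^\delta).
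\end{equation}

By Lemma \ref{oncurve}, $n_i(s)\sim a_is^{\alpha_i}$ with $a_i>0$, and $n_i$ vanishes near $0$. If $\alpha_i<\delta$, summing first over $D$ gives $S_i(T)\ll T^\delta$. If $\alpha_i>\delta$, dominated convergence gives
$$S_i(T)\sim a_iT^{\alpha_i}\sum_{D\in\Gamma C_i}(\deg D)^{-\alpha_i}.$$
If $\alpha_i=\delta$, then for each fixed $R$ the terms with $\deg D>T/R$ contribute $O_R(T^\delta)$. Partial summation in \eqref{curvecount} gives $\sum_{\deg D\le T/R}(\deg D)^{-\delta}\sim\delta b_{C_i}\log T$. Letting $R\to\infty$, we get
$$S_i(T)\sim\delta a_ib_{C_i}T^\delta\log T.$$
Insert these formulas in \eqref{sandwich} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{k3}]
Let $C\ni P$ be an irreducible curve with $\Gamma_CP$ infinite. By hypothesis $\widetilde C$ has genus one. The canonical class is numerically trivial, so adjunction gives $C^2\ge0$. By Lemma \ref{northcott}, $\Gamma_C$ is conjugate into some $U_E$. Hence $\alpha(C)\le k/2$, where $k$ is the rank of $U_E$. For a non-elementary group, $\delta>k/2$ for every cusp rank $k$ (Beardon's inequality; see \cite{DOP00}). Thus $\alpha(P)<\delta$.

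If $\Gamma P$ were not dense, $P$ would lie on a one-dimensional component $C$ of its closure. Then $\Gamma_C$ would have finite index in $\Gamma$, and $\Gamma_CP$ would be infinite. But we have just seen that such a $\Gamma_C$ is elementary. So the orbit is dense and Theorem \ref{main} applies.
\end{proof}

\appendix
\section{Points on an ample curve}\label{app}

Countably many curves could cover $X(\Qb)$, so it is not obvious that the case $\alpha<\delta$ occurs at all. The following statement, in the spirit of Silverman's specialization theorem \cite{Si83}, shows that it is the usual one.

\begin{thm}
Let $Y\subset X$ be an irreducible ample curve. Every $P\in Y(\Qb)$ of sufficiently large height has finite stabilizer, Zariski dense orbit and $\alpha(P)<\delta$. Hence $N_P(T)\sim c_PT^\delta$, with $c_P$ given by \eqref{constant}.
\end{thm}

\begin{proof}
Since $Y$ is ample, $\deg\gamma Y=Y\cdot\gamma^{-1}L\asymp\nn\gamma$. By Corollary \ref{alongcurve}, once $h(P)$ exceeds a bound depending on $Y$, we have $h(\gamma P)\asymp\nn\gamma h(P)$ for all $\gamma$. So $\Gamma_P$ is finite and $N_P(T)\ll T^\delta$.

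If the orbit is not dense, then $P$ lies on an irreducible curve $D$ with finite orbit, and $D\ne Y$. For $Q=D$ and the pair $(g_0^n,g_0^{-n})$, the left side of \eqref{twoineq} tends to $0$. So $D$ is a component of $B$. This excludes only finitely many points of $Y$. For the others Theorem \ref{main} applies, and the bound $N_P(T)\ll T^\delta$ forces $\alpha(P)<\delta$.
\end{proof}

\end{document}
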